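\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Qco}{\mathfrak{Qco}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pw}{\mathcal{P}_{\omega}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Uo}{\mathcal{U}^{\perp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}^1(k)}

\begin{document}

\title[Vector bundles of countable rank]{The classification of vector bundles of
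countable rank on $\mathbf{P}^1(k)$ and Ulm's theorem for projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the locally projective quasi-coherent sheaves of countable
rank on the projective line over an arbitrary field. Such a sheaf need
not split, but it is determined by a transfinite sequence of splitting
types and torsion sheaves, together with the presence or absence of one
special summand. We also find exactly which sequences occur. The
classification comes from analogues of the theorems of Ulm and Zippin,
which we prove on every smooth projective curve. As an application we
classify the countably generated preprojective modules over all tame
hereditary algebras.
\end{abstract}
\maketitle

\section{Introduction}

Projective modules of infinite rank tend to be simpler than those of
finite rank. They are direct sums of countably generated modules
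\cite{Kap}, and over a commutative noetherian domain they are free
\cite{Bass}. Their global counterparts are the locally projective
quasi-coherent sheaves, which Drinfeld \cite{Dr} takes as the definition
of a vector bundle of arbitrary rank. The first scheme on which they can
be interesting is the projective line $\PP$. There a bundle of finite
rank is uniquely a direct sum of line bundles $\Oo(n)$ by the
Birkhoff--Grothendieck theorem \cite{Gr}, and one would like to know
what replaces this theorem in infinite rank.

Enochs, Estrada and Garc\'{\i}a-Rozas \cite{EEG} proved that every vector
bundle on $\PP$ is a transfinite extension of line bundles, and they
built a monoidal model structure on this fact. They doubted that such a
bundle must split, and also that any uniqueness statement could hold
\cite[Remark 4.8]{EEG}. Splitting does fail. It fails for the sheaf that
corresponds to the Kronecker module of Lukas \cite{Lu}, and for the
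``very positive'' bundles of de Jong, Lieblich and Shin, who prove a
uniqueness theorem for that special class \cite[Section 4.3]{dJLS}.

The same problem arises in representation theory. Ringel \cite{Ri}
introduced preprojective modules of infinite length over a tame
hereditary algebra by means of a transfinite series modelled on the Ulm
series of an abelian group. The related Baer modules were studied by
Okoh \cite{Ok} and Lukas \cite{Lu}. Angeleri H\"ugel, Herbera and Trlifaj
showed that Baer modules, up to a natural equivalence, correspond to
preprojective modules \cite[Corollary 18]{AHT}. Since the latter were
not classified, they saw little prospect of classifying the former. As
far as we know, these problems have been open even for countably
generated sheaves and modules.

Our goal is to solve them in the countably generated case. Let $E=E_0$
be a vector bundle of countable rank on $\PP$. Given $E_\alpha$, consider
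the map $E_\alpha\to\prod\Oo(n)$ whose components are all the morphisms
from $E_\alpha$ to line bundles. Let $E_{\alpha+1}$ be its kernel and
$B_\alpha$ the saturation of its image. We get an exact sequence
$$0\to E_{\alpha+1}\to E_\alpha\to B_\alpha\to T_{\alpha+1}\to 0$$
where $T_{\alpha+1}$ is a torsion sheaf. At a limit ordinal $\lambda$ let
$E_\lambda$ be the kernel, and $T_\lambda$ the torsion part of the
cokernel, of $E\to\prod_{\alpha<\lambda}E/E_\alpha$. The chain
$(E_\alpha)$ becomes constant at a countable ordinal $\sigma$. Each
$B_\alpha$ turns out to be a direct sum of line bundles, and $E_\sigma$
is either zero or one particular bundle $L$. We prove that \emph{the
splitting types of the $B_\alpha$, the torsion sheaves $T_\alpha$ and the
vanishing or not of $E_\sigma$ determine $E$}. Moreover \emph{these data
can be prescribed freely, except that $B_\alpha$ must have summands of
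arbitrarily large degree if some later $B_\beta$ or $T_\beta$ is nonzero}
(Theorem \ref{line}). Countably generated torsion sheaves are classified
by the classical theorem of Ulm, so we obtain a complete set of cardinal
invariants. The chain $(E_\alpha)$ is the sheaf version of Ringel's
series. The sheaves $T_\alpha$ have no counterpart for abelian
$p$-groups, and they give $\PP$ continuous families of vector bundles.

This is a special case of analogues of the theorems of Ulm \cite{Ulm} and
Zippin \cite{Zip} that hold on every smooth projective curve (Theorem
\ref{curve}). In positive genus these reduce the classification to that
of the factors $B_\alpha$, which include all bundles of finite rank and
which we do not classify. They also hold on the noncommutative curves
attached to tame hereditary algebras, and there they give the
classification of countably generated preprojective modules (Theorem
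\ref{tame}).

The main idea is to work in the tilt of $\Qco(X)$, in the sense of
Happel, Reiten and Smal\o\ \cite{HRS}, in which torsion sheaves are moved
to degree one. There the $B_\alpha$ and the $T_\alpha$ become the factors
of a single filtration, and coherent objects are artinian. We can then
run a back-and-forth argument, as Kaplansky and Mackey \cite{KM} did for
Ulm's theorem. Extending a partial isomorphism now meets an obstruction
in an $\Ext^1$ group. We remove it by changing the chosen identification
of the factors $B_\alpha$ by a unipotent automorphism.

The paper is organized as follows. Section \ref{prel} sets up the tilted
category and Section \ref{filt} defines the invariants. In Section
\ref{blocks} we describe $E_\sigma$ and, on $\PP$, the factors
$B_\alpha$. Section \ref{tools} contains the uniqueness and existence
theorems. From them we get the classification in Section \ref{main}, and
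Section \ref{appl} gives the application to modules.

\section{Preliminaries}\label{prel}

Let $X$ be a smooth connected projective curve over a field $k$. All
sheaves are quasi-coherent, and ``countable'' includes finite. A sheaf is
\emph{torsion} if it is a union of subsheaves of finite length, and
$t(M)$ is the largest torsion subsheaf of $M$. The \emph{saturation} of
$M'\subseteq M$ is the preimage of $t(M/M')$. A \emph{coherent bundle} is
a torsion-free coherent sheaf. We write $\U$ for the class of coherent
bundles and $\Uo$ for the class of sheaves $M$ with $\Ext^1(V,M)=0$ for
all $V\in\U$. A sheaf is \emph{countably generated} if it is the union of
a sequence of coherent subsheaves.

\begin{defn}
$\Pw$ is the class of sheaves that are the union of a chain
$V_0\subseteq V_1\subseteq\cdots$ with all $V_n$ and $V_{n+1}/V_n$ in
$\U$.
\end{defn}

This class is closed under subsheaves. It is exactly the class of vector
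bundles of countable rank. Indeed such a chain splits over every affine
open set, and conversely a submodule of finite rank of a projective
module over a Dedekind domain is finitely generated.

We will use the following standard properties of $\Qco(X)$.
\begin{enumerate}
\item[(C1)] It is a $k$-linear, hereditary, locally noetherian
Grothendieck category generated by $\U$. The spaces $\Hom$ and $\Ext^1$
between coherent sheaves are finite dimensional.
\item[(C2)] Coherent sheaves have an additive rank in $\Z_{\geq0}$, which
vanishes exactly on those of finite length.
\item[(C3)] There is an autoequivalence $\tau$ of the category of
coherent sheaves and a natural isomorphism
$\Ext^1(V,M)^*\cong\Hom(M,\tau V)$ for coherent $V$ and arbitrary $M$.
\item[(C4)] There are $P_0,P_1,\ldots\in\U$ with the following property.
If $V\in\U$ and $n\gg0$, then $\Hom(P_n,V)=0$, $\Ext^1(V,P_n)=0$, and $V$
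is isomorphic to a saturated subsheaf of some finite power $P_n^r$.
\item[(C5)] The $\tau$-orbits of simple sheaves are finite, and every
nonzero $V\in\U$ maps onto some member of each orbit.
\end{enumerate}
Here $\tau=-\otimes\omega_X$ and $P_n=\Oo(n)$ for an ample $\Oo(1)$, and
each orbit consists of a single sheaf $k(x)$. The rest of this section
and Sections \ref{filt} and \ref{tools} use only (C1)--(C5). So their
results hold in any category with these properties, with ``coherent''
meaning noetherian. We will need this in Section \ref{appl}.

By (C1), $\Hom(V,-)$ and $\Ext^1(V,-)$ commute with direct limits for
coherent $V$. By (C3), a sheaf lies in $\Uo$ if and only if it has no
nonzero map to a coherent bundle. In particular torsion sheaves lie in
$\Uo$.

\begin{defn}
$\Hh$ is the full subcategory of $D^b(\Qco(X))$ of those $A$ for which
$H^0A$ is torsion-free, $H^1A$ is torsion, and the remaining cohomology
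vanishes. We call $A$ \emph{coherent} if $H^0A$ and $H^1A$ are coherent.
Its rank is then that of $H^0A$.
\end{defn}

By \cite[Chapter I]{HRS} the category $\Hh$ is abelian, and its short
exact sequences are the triangles with all terms in $\Hh$. We put
$\Ext^i(A,A')=\Hom(A,A'[i])$. For $i=1$ this is the group of extensions
in $\Hh$. Each $A\in\Hh$ lies in a natural exact sequence
$$0\to H^0A\to A\to (H^1A)[-1]\to0,$$
which splits because $\Qco(X)$ is hereditary. The long exact cohomology
sequence gives the following rules.
\begin{itemize}
\item A map $f$ of torsion-free sheaves has kernel
$\ker f\oplus t(\coker f)[-1]$ in $\Hh$, and its image in $\Hh$ is the
saturation of its sheaf image. So $f$ is monic in $\Hh$ when it is
injective with saturated image, and epic when its sheaf cokernel is
torsion.
\item Quotients in $\Hh$ of torsion-free sheaves are torsion-free
sheaves. For a torsion sheaf $T$, the subobjects of $T[-1]$ are the
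$T'[-1]$ with $T'\subseteq T$.
\item Coherent objects are closed under kernels, cokernels and
extensions.
\end{itemize}
\emph{From now on subobjects, kernels, images, intersections and
quotients are taken in $\Hh$, unless we say that they are taken as
sheaves.}

\begin{lem}\label{coh}
Let $A\in\Hh$ be coherent.
\begin{enumerate}
\item The coherent subobjects of $A$ satisfy the descending chain
condition.
\item $\Ext^2(A,N)=0$ for all $N\in\Hh$. Hence $\Ext^1(A,-)$ is right
exact, and $\Ext^1(-,N)$ takes monomorphisms of coherent objects to
surjections.
\item For $n\gg0$ we have $\Ext^1(A,P_n)=0$, and $A$ embeds in some
$P_n^r$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Along a descending chain the rank is eventually constant. From then
on the quotients have the form $T[-1]$, so each proper inclusion lowers
the length of $H^1$.

(2) Write $A=V\oplus T[-1]$. Apart from $\Ext$ groups of sheaves in
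degrees at least two, the only summand of $\Ext^2(A,N)$ is
$\Ext^1(V,H^1N)=0$.

(3) An exact sequence of sheaves $0\to V'\to V''\to T\to0$ with
$V''\in\U$ shows that $T[-1]\subseteq V'$. So $A$ embeds in a coherent
bundle, and we apply (C4) and (2).
\end{proof}

Let $\Mm$ be the class of $M\in\Hh$ such that $H^0M\in\Pw$ and $H^1M$ is
countably generated. A chain $M_0\subseteq M_1\subseteq\cdots$ of
coherent subobjects \emph{exhausts} $M$ if every coherent subobject of
$M$ lies in some $M_n$.

\begin{lem}\label{exh}
Let $M\in\Mm$ and let $A$ be coherent. Every map $A\to M$ has coherent
kernel and image. There is a chain $(M_n)$ exhausting $M$, and for any
such chain
$$H^iM=\varinjlim H^iM_n,\qquad \Ext^i(A,M)=\varinjlim\Ext^i(A,M_n).$$
\end{lem}
\begin{proof}
Write $H^0M=\bigcup V_n$ as in the definition of $\Pw$, and
$H^1M=\bigcup T_n$ with $T_n$ coherent. The formulas hold for
$M_n=V_n\oplus T_n[-1]$. So every map $A\to M$ factors through some
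$M_n$. This proves the first claim and shows that this chain exhausts
$M$. Any two exhausting chains are cofinal in each other.
\end{proof}

\begin{lem}\label{dense}
Let $0\to N\to F\to B\to0$ be exact in $\Hh$, where $F$ and $B$ are
sheaves. The following are equivalent.
\begin{enumerate}
\item Every map from $F$ to a coherent bundle vanishes on $N$.
\item $\Ext^1(P,N)\to\Ext^1(P,F)$ is zero for all $P\in\U$.
\item The connecting map $\partial:\Hom(P,B)\to\Ext^1(P,N)$ is onto for
all $P\in\U$.
\end{enumerate}
\end{lem}
\begin{proof}
Both (2) and (3) say that $\Ext^1(P,F)\to\Ext^1(P,B)$ is injective. By
(C3) this means that $\Hom(B,\tau P)\to\Hom(F,\tau P)$ is onto.
\end{proof}

\section{The Ulm filtration of a vector bundle}\label{filt}

We first check that the infinite intersections we need exist in $\Hh$.
Products are taken in $\Qco(X)$.

\begin{lem}\label{prod}
Let $(Q_i)$ be a family in $\Pw$. The kernel of a map $A\to\prod Q_i$ in
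$\Hh$ is the intersection of the kernels of its components. The
saturation of any countably generated subsheaf of $\prod Q_i$ lies in
$\Pw$.
\end{lem}
\begin{proof}
An extension of sheaves with kernel $\prod Q_i$ splits if all its
pushouts to the $Q_i$ split. Hence
$\Hom(A',\prod Q_i)\to\prod\Hom(A',Q_i)$ is injective for every
$A'=F\oplus T[-1]$ in $\Hh$. This gives the first claim.

Let $V$ be a coherent subsheaf of $\prod Q_i$. The kernels of the maps
$V\to Q_i$ are coherent. By Lemma \ref{coh}(1) their intersection is a
finite intersection, so it is coherent. Then the image of $V$ in $\Hh$,
which is its saturation, is coherent too. The second claim follows by
taking a union.
\end{proof}

A subobject $N$ of $E\in\Pw$ is \emph{closed} if $E/N\in\Pw$.

\begin{lem}\label{closed}
Let $E\in\Pw$ be exhausted by the coherent bundles $V_n$.
\begin{enumerate}
\item $N\subseteq E$ is closed if and only if all $N\cap V_n$ are
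coherent. In that case $N\in\Mm$, the $N\cap V_n$ exhaust $N$, and
$E/N=\varinjlim V_n/(N\cap V_n)$. In particular, closed subobjects
$N\subseteq N'$ with the same intersections with all $V_n$ are equal.
\item Any family of closed subobjects has an intersection, and it is
closed.
\item If $N$ is closed, then $H^0N\in\Pw$ and every closed subobject of
$H^0N$ is closed in $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The $V_n/(N\cap V_n)$ are saturated subsheaves of $E/N$. Their union
is saturated and contains the sheaf image of $E$, so it is $E/N$. Thus
$N$ is closed if all $N\cap V_n$ are coherent. The converse is Lemma
\ref{exh}. Finally $H^0N$ is a subsheaf of $E$ and $H^1N$ is a quotient
sheaf of $E/N$, so a closed $N$ lies in $\Mm$.

(2) Apply Lemma \ref{prod} to $E\to\prod E/N_i$.

(3) $H^0N$ is a subsheaf of $E$, and $E/H^0N$ is a subsheaf of $E/N$. So
$H^0N$ lies in $\Pw$ and is closed in $E$. Now use the criterion in (1).
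\end{proof}

\begin{defn}
Let $E\in\Pw$. We define closed subobjects
$$E=N_0=E_0\supseteq N_1\supseteq E_1\supseteq N_2\supseteq\cdots$$
as follows. We put $E_\alpha=H^0N_\alpha$. We let $N_{\alpha+1}$ be the
intersection of the kernels of all maps from $E_\alpha$ to coherent
bundles. For a limit ordinal $\lambda$ we put
$N_\lambda=\bigcap_{\alpha<\lambda}E_\alpha$. This chain is the \emph{Ulm
filtration} of $E$. We set
$$B_\alpha=E_\alpha/N_{\alpha+1}\in\Pw,\qquad T_\alpha=H^1N_\alpha .$$
\end{defn}

Each $T_\alpha$ is a countably generated torsion sheaf, $T_0=0$, and
$N_\alpha/E_\alpha=T_\alpha[-1]$. By Lemma \ref{prod} and (C4), on a
curve these are the sheaves described in the introduction. The
construction commutes with finite direct sums.

\begin{defn}
$B\in\Pw$ is \emph{separable} if the kernels of its maps to coherent
bundles have intersection zero. By Lemmas \ref{coh}(1) and \ref{closed},
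this means that for each coherent $U\subseteq B$ some map from $B$ to a
coherent bundle is monic on $U$.
\end{defn}

By construction every $B_\alpha$ is separable, and Lemma \ref{dense}
shows that
\begin{equation}\label{onto}
\partial:\Hom(P,B_\alpha)\to\Ext^1(P,N_{\alpha+1})\quad\text{is onto for
all }P\in\U .
\end{equation}

If $B_\alpha\neq0$, then $E_\alpha\cap V_n\neq N_{\alpha+1}\cap V_n$ for
some $n$. For each $n$ this happens for only finitely many $\alpha$. So
the least ordinal $\sigma$ with $B_\sigma=0$ is countable. We call it the
\emph{length} of $E$, and we call
$$\big((B_\alpha)_{\alpha<\sigma},\ (T_\alpha)_{0<\alpha\leq\sigma}\big)$$
the \emph{Ulm sequence} of $E$. Such sequences are considered up to
termwise isomorphism. Note that $E_\sigma\in\Uo$. We say that $E$ is
\emph{reduced} if $E_\sigma=0$.

\begin{prop}\label{split}
Every countably generated sheaf is the direct sum of a sheaf in $\Uo$ and
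a reduced member of $\Pw$, and both are unique up to isomorphism. For
$E\in\Pw$ the first summand is $E_\sigma$, and the second has the same
Ulm sequence as $E$.
\end{prop}
\begin{proof}
We have $\Ext^1(Q,M)=0$ for $Q=\bigcup V_n\in\Pw$ and $M\in\Uo$, since a
splitting over $V_n$ extends to $V_{n+1}$. So $E=E_\sigma\oplus E'$ for
$E\in\Pw$. The Ulm filtration of $E_\sigma$ is constant, hence $E'$ is
reduced and has the Ulm sequence of $E$.

In the rest of the proof we work with sheaves. Let $M$ be countably
generated, and let $M'$ be the intersection of the kernels of its maps to
members of $\Pw$. Then $M/M'\in\Pw$ by Lemma \ref{prod}. If $f$ maps $M'$
to a coherent bundle, then $M/\ker f$ has a coherent torsion-free
subsheaf with quotient $M/M'$. So $M/\ker f\in\Pw$, and therefore $f=0$.
Thus $M'\in\Uo$ and $M\cong M'\oplus M/M'$, and we apply the first
paragraph to $M/M'$.

By induction on $\alpha$, a map from a sheaf in $\Uo$ to $E\in\Pw$ lands
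in every $E_\alpha$. So it is zero if $E$ is reduced. Hence the first
summand is the largest subsheaf in $\Uo$, which gives uniqueness.
\end{proof}

\section{The terms of the Ulm filtration on a curve}\label{blocks}

In this section we describe $E_\sigma$ on any curve, and the factors
$B_\alpha$ on the projective line.

\subsection{The class $\Pw\cap\Uo$ has only one nonzero member}

The next statement is a variant, for curves over any field, of the
uniqueness of very positive bundles in \cite[Section 4.3]{dJLS}.

\begin{prop}\label{lukas}
On a smooth connected projective curve $X$ there is, up to isomorphism,
exactly one nonzero bundle $L$ in $\Pw\cap\Uo$.
\end{prop}
\begin{proof}
By (C4) there is a chain
$\Oo(n_0)^{r_0}\subseteq\Oo(n_1)^{r_1}\subseteq\cdots$ of nonzero bundles
in $\Hh$ with $n_i\to\infty$. Its union has no nonzero map to a coherent
bundle. This proves existence.

Fix a closed point $x$ and put $d=2\deg x-\chi(\Oo_X)$. We claim that a
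line bundle $M$ with $H^0(X,M)\neq0$ has a nonzero section whose reduced
zero divisor has degree at most $d$. Take $m\geq0$ maximal with
$H^0(X,M(-mx))\neq0$. Riemann--Roch for $M(-(m+1)x)$ gives
$\deg M(-mx)\leq\deg x-\chi(\Oo_X)$, so any nonzero section of $M(-mx)$
will do.

Now let $0\neq L\in\Pw\cap\Uo$. Note that $L$ is not coherent. By a
back-and-forth argument it suffices to show that, for coherent bundles
$V\subseteq W$ in $\Hh$, every monomorphism $V\to L$ extends to a
monomorphism $W\to L$. We may assume that $W/V$ has rank one and, after
twisting, that it is $\Oo$. Let $q:W\to\Oo$ be the projection and regard
$V$ as a subobject of $L$. Since $L\in\Uo$, the inclusion extends to a
map $g:W\to L$.

Choose a coherent bundle $U_0\subseteq L$ that contains $\im g$ and
differs from $V$. Embed it in $\Oo(n)^r$, where $n$ is so large that
$H^1(X,\Oo(n)(-Z))=0$ for all divisors $Z\geq0$ of degree at most $d$.
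The inclusion of $U_0$ extends to a map $\Oo(n)^r\to L$. Its image $U$
contains $U_0$ and satisfies $H^1(X,U(-Z))=0$ for the same $Z$.

The bundle $L/U$ is again a nonzero member of $\Pw\cap\Uo$. By the same
extension argument it receives a nonzero map from $\Oo(n')$ for
$n'\gg0$, so it has a nonzero section. Applying the claim to the
saturation of that section, we get a section of $L/U$ whose reduced zero
divisor $Z$ has degree at most $d$. Lift it to a section $s$ of $L$, and
let $\bar g$ be the section of $U/V$ induced by $g$. The map
$H^0(X,U)\to H^0(Z,U|_Z)$ is onto and $U\neq V$. So, after adding a
section of $U$ to $s$, we may assume that the section $\bar g+s$ of $L/V$
vanishes at no point of $Z$. Outside $Z$ it is nonzero even modulo $U$.
Hence $g+sq$ is the required monomorphism.
\end{proof}

\subsection{The separable bundles on $\PP$ are the direct sums of line
bundles}

The next result plays the part of Pr\"ufer's theorem. It is close to the
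description of torsion-free Mittag-Leffler modules in \cite[Section
4]{AHT}. Besides (C1)--(C5), its proof uses only the following property,
which clearly holds on $\PP$.
\begin{enumerate}
\item[(D)] For $V,V'\in\U$, all but finitely many indecomposable $I\in\U$
satisfy $\Hom(V,I)=0$ or $\Ext^1(V',I)=0$.
\end{enumerate}

\begin{prop}\label{prufer}
If {\rm (D)} holds, then $B\in\Pw$ is separable if and only if it is a
direct sum of indecomposable coherent bundles. The multiplicities of the
summands are determined by $B$.
\end{prop}
\begin{proof}
Such a sum is clearly separable, and its multiplicities are unique by
the Krull--Remak--Schmidt--Azumaya theorem. Let $B$ be separable. It is
enough to show that each coherent bundle $V\subseteq B$ lies in a
coherent direct summand, for then $B$ is the union of a chain of such
summands.

Choose $\rho:B\to P$ monic on $V$, with $P\in\U$. Apply (D) with
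$V'=P/V$. For all but finitely many indecomposable $I$, every map
$V\to I$ factors through $\rho|_V$. For the remaining $I$ the spaces
$\Hom(V,I)$ are finite dimensional. So, after adding finitely many
components to $\rho$, we may assume that $f|_V$ factors through $\rho|_V$
for every map $f$ from $B$ to a coherent bundle.

Push the extension $0\to V\to P\to P/V\to0$ out to a class in
$\Ext^1(P/V,B)$. This class is killed by every map $B\to\tau(P/V)$, so it
is zero by (C3). Hence there is $s:P\to B$ such that $e=s\rho$ is the
identity on $V$. Since $\rho s$ lies in a finite dimensional algebra, $e$
is annihilated by a polynomial $(z-1)^ah(z)$ with $h(1)\neq0$. Then
$C=\ker(e-1)^a$ is a direct summand of $B$ containing $V$. As $e$ is
invertible on $C$ and factors through $P$, the sheaf $C$ is coherent.
\end{proof}

\section{Uniqueness and existence of bundles with a given Ulm
sequence}\label{tools}

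We return to the generality of (C1)--(C5). It is convenient to number
the two kinds of terms together. Every ordinal is uniquely of the form
$2\alpha$ or $2\alpha+1$, and $2\lambda=\lambda$ for a limit ordinal
$\lambda$. For a reduced $E$ of length $\sigma$ we put $\Gamma=2\sigma+1$
and
\begin{equation}\label{index}
F^{2\alpha}=N_\alpha,\quad F^{2\alpha+1}=E_\alpha,\qquad
G^{2\alpha}=T_\alpha[-1],\quad G^{2\alpha+1}=B_\alpha .
\end{equation}
Thus $F^0=E$, $F^\Gamma=0$ and $F^\gamma/F^{\gamma+1}=G^\gamma$, and at
limits $F^\lambda=\bigcap_{\gamma<\lambda}F^\gamma$. For a coherent
$V\subseteq E$ let $V^\gamma=V\cap F^\gamma$ and
$\gr^\gamma V=V^\gamma/V^{\gamma+1}\subseteq G^\gamma$. The $V^\gamma$
are coherent. By Lemma \ref{coh}(1) only finitely many of them are
distinct, and at a limit $\lambda$ we have $V^\lambda=V^\gamma$ for some
$\gamma<\lambda$.

\subsection{A reduced bundle is determined by its Ulm sequence}

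Let $E$ and $E'$ be reduced with the same Ulm sequence. We use primes for
the objects attached to $E'$. A \emph{partial isomorphism} is an
isomorphism $f:V\to V'$ between coherent subobjects of $E$ and $E'$ such
that, for every $\gamma<\Gamma$,
\begin{enumerate}
\item[(a)] $f(V^\gamma)=V'^\gamma$, and
\item[(b)] $\gr^\gamma f$ extends to some isomorphism
$\theta_\gamma:G^\gamma\to G'^\gamma$.
\end{enumerate}
The $\theta_\gamma$ are not part of the data. They will change when we
extend $f$.

\begin{lem}\label{ext}
Let $f:V\to V'$ be a partial isomorphism and let $V\subseteq W\subseteq E$
with $W$ coherent. Then $f$ extends to a partial isomorphism defined on
$W$.
\end{lem}
\begin{proof}
We can pass from $V$ to $W$ in finitely many steps of the form
$V+W^{\gamma+1}\subseteq V+W^\gamma$. So we may assume that
$W=V+W^\gamma$ and $W^{\gamma+1}\subseteq V$ for some $\gamma$. Then $W$
is the pushout of $V$ and $W^\gamma$ over $V^\gamma$. Also
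$W^\delta=V^\delta+W^\gamma$ for $\delta\leq\gamma$, and
$W^\delta=V^\delta$ for $\delta>\gamma$. In particular
$\gr^\delta W=\gr^\delta V$ for $\delta\neq\gamma$. Put
$$A=W^\gamma/V^\gamma=\gr^\gamma W/\gr^\gamma V,\qquad N'=F'^{\gamma+1},$$
and let $q:W^\gamma\to A$, $p:W^\gamma\to G^\gamma$ and
$p':F'^\gamma\to G'^\gamma$ be the natural maps.

Suppose that $\varphi:W^\gamma\to G'^\gamma$ agrees with $p'f$ on
$V^\gamma$. Let $Y$ be the pullback of $\varphi$ and $p'$. The inclusion
and $f$ embed $V^\gamma$ in $Y$, and we get an extension
$$0\to N'\to Y/V^\gamma\to A\to0 .$$
Its class $o(\varphi)\in\Ext^1(A,N')$ vanishes if and only if there is
$h:W^\gamma\to F'^\gamma$ with $p'h=\varphi$ and $h=f$ on $V^\gamma$. For
$\psi:A\to G'^\gamma$ the definition of the Baer sum gives
$$o(\varphi+\psi q)=o(\varphi)+\partial\psi,$$
where $\partial$ is the connecting map of
$0\to N'\to F'^\gamma\to G'^\gamma\to0$.

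We claim that $\theta_\gamma$ in (b) can be chosen so that
$o(\theta_\gamma p)=0$. If $\gamma$ is even, then $A=T[-1]$ for a torsion
sheaf $T$, and $N'$ is a sheaf. So $\Ext^1(A,N')=\Ext^2(T,N')=0$ and any
choice works.

Let $\gamma=2\alpha+1$, and start with any choice
$\theta:B_\alpha\to B'_\alpha$. Since $B'_\alpha$ is separable, there is
a map $\rho:B'_\alpha\to R$ with $R\in\U$ that is monic on
$\theta(\gr^\gamma W)$. Let $P=R/\rho\theta(\gr^\gamma V)$, which is a
coherent bundle, and let $\pi:B'_\alpha\to P$ be the induced map. Then
$\pi\theta p=jq$ for a monomorphism $j:A\to P$. By (C4) there is a
monomorphism $e:P\to P^+$ with $P^+\in\U$ and $\Hom(P^+,P)=0$. By Lemma
\ref{coh}(2), $o(\theta p)$ is the restriction along $ej$ of a class in
$\Ext^1(P^+,N')$. By \eqref{onto} that class is $\partial w$ for some
$w:P^+\to B'_\alpha$. Put
$$u=we\pi:B'_\alpha\to B'_\alpha .$$
We have $\pi w\in\Hom(P^+,P)=0$, so $u^2=0$. Also $u$ vanishes on
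$\theta(\gr^\gamma V)$. Hence $\theta_\gamma=(1-u)\theta$ is an
isomorphism extending $\gr^\gamma f$, and
$$o(\theta_\gamma p)=o(\theta p-wejq)=o(\theta p)-\partial(wej)=0 .$$
This proves the claim.

Take $h$ for $\varphi=\theta_\gamma p$, and glue it with $f$ to a map
$g:W\to E'$. For every $\delta$ we have $g(W^\delta)\subseteq F'^\delta$,
and the induced map $\gr^\delta W\to G'^\delta$ is the restriction of
$\theta_\delta$. In particular it is monic. It follows by transfinite
induction that $g^{-1}(F'^\delta)=W^\delta$ for all $\delta$, the limit
steps holding because preimages commute with intersections. Taking
$\delta=\Gamma$ shows that $g$ is monic. So $g:W\to g(W)$ is a partial
isomorphism.
\end{proof}

\begin{thm}\label{ulm}
Two reduced members of $\Pw$ with the same Ulm sequence are isomorphic.
\end{thm}
\begin{proof}
The map $0\to0$ is a partial isomorphism, and the inverse of a partial
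isomorphism is one. Every coherent subobject of $E$ or $E'$ lies in a
coherent subobject that is a bundle. So, applying Lemma \ref{ext}
alternately in the two directions, we get an increasing sequence of
isomorphisms between coherent bundles whose domains exhaust $E$ and whose
images exhaust $E'$. Its union is an isomorphism of sheaves $E\to E'$.
\end{proof}

\subsection{Ulm sequences are admissible}

For a simple sheaf $S$ we put $\Sigma_S=(\tau^{-1}S)[-1]$, which is a
simple object of $\Hh$. If $F$ is a torsion-free sheaf and $T$ a torsion
sheaf, (C3) gives natural isomorphisms
\begin{equation}\label{dual}
\Hom(\Sigma_S,F)^*\cong\Hom(F,S),\qquad
\Ext^1(\Sigma_S,T[-1])^*\cong\Hom(T,S).
\end{equation}
Also $\Ext^1(\Sigma_S,F)=0$.

We call $B\in\Pw$ \emph{unbounded} if $\Hom(P_n,B)\neq0$ for infinitely
many $n$. We call it \emph{unbounded at $S$} if for infinitely many $n$
there is a nonzero composite $P_n\to B\to S$. By \eqref{dual} it is the
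same to ask for a nonzero composite $\Sigma_S\to P_n\to B$.

\begin{lem}\label{simples}
\begin{enumerate}
\item Let $K$ be coherent of positive rank. Then each orbit contains an
$S$ with $\Sigma_S\subseteq K$. For every simple $S$ there is a coherent
$K'\subseteq K$ with $\Sigma_S\subseteq K/K'$.
\item An unbounded $B$ is unbounded at some member of each orbit.
\item Let $B$ be separable and unbounded at $S$. Let $U\subseteq B$ and
$A\supseteq\Sigma_S$ be coherent. Then there is $\psi:A\to B$ that is
nonzero on $\Sigma_S$ and satisfies $U\cap\im\psi=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may replace $K$ by $H^0K$. The first claim follows from (C5) and
\eqref{dual}. If $\Sigma_S\subseteq K$, there is an exact sequence of
sheaves $0\to K\to K/\Sigma_S\to\tau^{-1}S\to0$. So
$\Sigma_{\tau^{-1}S}\subseteq K/\Sigma_S$, and we continue around the
finite orbit.

(2) Suppose this fails for some orbit. For large $m$ and every $S$ in
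the orbit, all composites $\Sigma_S\to P_m\to B$ vanish and there is an
embedding $\Sigma_S\subseteq P_m^r$. Fix such an $m$ and such embeddings.
Choose a nonzero map $P_n\to B$ with $n$ so large that
$\Ext^1(P_m^r/\Sigma_S,P_n)=0$ for all these $S$. By (1) its image $U$
contains one of the $\Sigma_S$. By Lemma \ref{coh}(2) we have
$\Ext^1(P_m^r/\Sigma_S,U)=0$. So the inclusion $\Sigma_S\to B$ factors
through $P_m^r$, a contradiction.

(3) Let $\rho:B\to P$ be monic on $U$, with $P\in\U$. Take a nonzero
composite $\Sigma_S\to P_n\to B$ with $n$ so large that $\Hom(P_n,P)=0$
and $\Ext^1(A/\Sigma_S,P_n)=0$. Extend $\Sigma_S\to P_n$ to $A$, and let
$\psi$ be the composite $A\to P_n\to B$. Then $\rho\psi=0$, so
$U\cap\im\psi=0$.
\end{proof}

\begin{defn}\label{adm}
Let $\sigma$ be a countable ordinal. Let $B_\alpha$ $(\alpha<\sigma)$ be
nonzero separable members of $\Pw$, and let $T_\alpha$
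$(0<\alpha\leq\sigma)$ be countably generated torsion sheaves. Put
$T_0=0$ and define $G^\gamma$ by \eqref{index}. The sequence is
\emph{admissible} if the following hold for all $\alpha<\sigma$, all
limit ordinals $\lambda\leq\sigma$ and all simple sheaves $S$.
\begin{enumerate}
\item[(A1)] $B_\alpha$ is unbounded, except possibly when
$\alpha+1=\sigma$ and $T_\sigma=0$.
\item[(A2)] If $\Hom(T_{\alpha+1},S)\neq0$, then $B_\alpha$ is unbounded
at $S$.
\item[(A3)] If $\Hom(T_\lambda,S)\neq0$, then
$\Hom(\Sigma_S,G^\gamma)\neq0$ for cofinally many $\gamma<\lambda$.
\end{enumerate}
\end{defn}

\begin{rem}\label{auto}
On a curve every orbit has one element. Then (A2) follows from (A1) by
Lemma \ref{simples}(2), and (A3) always holds by Lemma \ref{simples}(1).
So in that case (A1) is the only condition.
\end{rem}

\begin{prop}\label{nec}
The Ulm sequence of a reduced $E\in\Pw$ is admissible.
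\end{prop}
\begin{proof}
(A1) Outside the excepted case, either $T_{\alpha+1}\neq0$ or
$E_{\alpha+1}\notin\Uo$. So
$$\Ext^1(V,N_{\alpha+1})=\Ext^1(V,E_{\alpha+1})\oplus\Hom(V,T_{\alpha+1})$$
is nonzero for some $V\in\U$. By Lemma \ref{coh} it is nonzero for
$V=P_n$ with $n\gg0$. Now use \eqref{onto}.

(A2) Compose the connecting morphism $B_\alpha\to N_{\alpha+1}[1]$ with
$N_{\alpha+1}[1]\to T_{\alpha+1}$ and a surjection $T_{\alpha+1}\to S$.
By \eqref{onto}, and since torsion sheaves lie in $\Uo$, every map
$P_n\to S$ factors through this composite. For $n\gg0$ the object
$\Sigma_S$ embeds in some $P_n^r$, so $\Hom(P_n,S)\neq0$.

(A3) Suppose that $\alpha<\lambda$ and that $\Hom(\Sigma_S,G^\gamma)=0$
for $2\alpha+1\leq\gamma<\lambda$. A map $\Sigma_S\to E_\alpha/N_\lambda$
then lands in each $F^\gamma/N_\lambda$ with $\gamma$ in this range, so
it is zero. Hence $\Ext^1(\Sigma_S,N_\lambda)$ embeds in
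$\Ext^1(\Sigma_S,E_\alpha)=0$. By \eqref{dual}, $\Hom(T_\lambda,S)=0$.
\end{proof}

\subsection{Every admissible sequence occurs}

Fix an admissible sequence and put $\Gamma=2\sigma+1$. We will build the
bundle from coherent pieces, in the manner of a Fra\"{\i}ss\'e limit.

An \emph{approximation} is a coherent object $V$ with a descending chain
$(V^\gamma)_{\gamma\leq\Gamma}$ of coherent subobjects and maps
$c_\gamma:V^\gamma\to G^\gamma$ $(\gamma<\Gamma)$ with kernel
$V^{\gamma+1}$. We require that $V^0=V$ and $V^\Gamma=0$, and that at
each limit $\lambda$ we have $V^\lambda=V^\gamma$ for some
$\gamma<\lambda$. We write $\gr^\gamma V$ for the image of $c_\gamma$.
Only finitely many $\gr^\gamma V$ are nonzero, and $V^\gamma$ is an
iterated extension of the $\gr^\delta V$ with $\delta\geq\gamma$. An
\emph{enlargement} of $V$ is an approximation $W\supseteq V$ with
$V^\gamma=V\cap W^\gamma$ whose maps $c_\gamma$ extend those of $V$.

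Let $\gr^\gamma V\subseteq U\subseteq G^\gamma$ with $U$ coherent. Let
$0\to V^{\gamma+1}\to Y\to U\to0$ be an extension whose restriction to
$\gr^\gamma V$ is $V^\gamma$. Let $W$ be the pushout of $V$ and $Y$ over
$V^\gamma$. Put $W^\delta=V^\delta+Y$ for $\delta\leq\gamma$ and
$W^\delta=V^\delta$ for $\delta>\gamma$. Let $c_\gamma$ be the map
$Y\to U$, and for $\delta<\gamma$ extend $c_\delta$ by zero on $Y$. This
is an enlargement with $\gr^\gamma W=U$ and with the other graded pieces
unchanged. We use it in two ways.
\begin{enumerate}
\item[(E1)] Any coherent $U$ with
$\gr^\gamma V\subseteq U\subseteq G^\gamma$ can be reached, since $Y$
exists by Lemma \ref{coh}(2).
\item[(E2)] Let $A\subseteq G^\gamma$ be coherent with
$A\cap\gr^\gamma V=0$, and let $\xi\in\Ext^1(A,V^{\gamma+1})$. Take
$U=\gr^\gamma V\oplus A$, and let $Y$ restrict to $\xi$ over $A$. Then
$\xi$ maps to zero in $\Ext^1(A,W^\gamma)$.
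\end{enumerate}

The next lemma is needed only when some orbit has more than one element.

\begin{lem}\label{killfin}
Let $V$ be an approximation and $\gamma<\Gamma$. Let $K$ be a coherent
object of rank zero whose composition factors $\Sigma$ all satisfy
$\Ext^1(\Sigma,G^\gamma)=0$. Then each $\xi\in\Ext^1(K,V^\gamma)$ maps to
zero in $\Ext^1(K,W^\gamma)$ for some enlargement $W$ with
$\gr^\delta W=\gr^\delta V$ for all $\delta<\gamma$.
\end{lem}
\begin{proof}
Once the restriction of $\xi$ to a simple subobject $\Sigma$ has been
killed, $\xi$ comes from $K/\Sigma$. So by induction on the length we may
assume that $K=\Sigma=\Sigma_S$.

Suppose that $\xi$ comes from $\eta\in\Ext^1(\Sigma,V^\delta)$ with
$\delta\geq\gamma$. We use induction on the number of nonzero graded
pieces of $V$ in degrees $\geq\delta$. If there are none, then $\xi=0$.
Otherwise we increase $\delta$, without changing $V^\delta$, until
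$\gr^\delta V\neq0$.

Assume first that $\eta$ maps to zero in $\Ext^1(\Sigma,G^\delta)$. By
Lemma \ref{exh} and (E1), we can enlarge $V$ in degree $\delta$ so that
$\eta$ maps to zero in $\Ext^1(\Sigma,\gr^\delta W)$. Then the image of
$\xi$ comes from $W^{\delta+1}=V^{\delta+1}$, and the induction
hypothesis applies.

In the other case $\Ext^1(\Sigma,G^\delta)\neq0$. So $\delta>\gamma$, and
$\delta=2\beta$ with $\Hom(T_\beta,S)\neq0$. There are then an
$\varepsilon$ with $\gamma\leq\varepsilon<\delta$ and an embedding
$\Sigma\subseteq G^\varepsilon$ with $\Sigma\cap\gr^\varepsilon V=0$.
Indeed, if $\beta=\alpha+1$ we take $\varepsilon=2\alpha+1$ and use (A2)
and Lemma \ref{simples}(3). If $\beta$ is a limit we use (A3), taking
$\varepsilon$ so close to $\delta$ that $\gr^\varepsilon V=0$. Now apply
(E2) to the image of $\eta$ in $\Ext^1(\Sigma,V^{\varepsilon+1})$.
\end{proof}

\begin{lem}\label{kill}
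Let $V$ be an approximation, $\gamma=2\alpha+1$ with $\alpha<\sigma$, and
$P\in\U$. Then each $\xi\in\Ext^1(P,V^{\gamma+1})$ maps to zero in
$\Ext^1(P,W^\gamma)$ for some enlargement $W$.
\end{lem}
\begin{proof}
We may assume that $V^{\gamma+1}\neq0$. Then $B_\alpha$ is unbounded by
(A1). Put $U=\gr^\gamma V$. Among the maps $\psi:P\to B_\alpha$ with
$U\cap\im\psi=0$, choose one whose kernel $K$ is minimal. This is
possible by Lemma \ref{coh}(1).

Suppose that $\Sigma_S\subseteq K/K'$ for a coherent $K'\subseteq K$. We
claim that $B_\alpha$ is not unbounded at $S$. Otherwise Lemma
\ref{simples}(3), applied to $P/K'$, gives a map $\psi':P\to B_\alpha$
that is nonzero on $K$ and whose image meets $U+\im\psi$ trivially. Then
the image of $\psi+\psi'$ meets $U$ trivially, and its kernel is
$K\cap\ker\psi'\neq K$. This contradicts the minimality of $K$.

By Lemma \ref{simples}(1) and (2), the claim forces $K$ to have rank
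zero. (On a curve it forces $K=0$.) By the claim, (A2) and \eqref{dual},
each composition factor $\Sigma$ of $K$ satisfies
$\Ext^1(\Sigma,G^{\gamma+1})=0$. By Lemma \ref{killfin} we may therefore
assume that $\xi$ restricts to zero on $K$, after an enlargement that
does not change $U$. Then $\xi$ comes from $\Ext^1(P/K,V^{\gamma+1})$,
and we apply (E2) with $A=\im\psi\cong P/K$.
\end{proof}

\begin{thm}\label{zippin}
Every admissible sequence is the Ulm sequence of a reduced member of
$\Pw$.
\end{thm}
\begin{proof}
We first construct a chain of enlargements
$0=V_0\subseteq V_1\subseteq\cdots$ such that
\begin{enumerate}
\item[(i)] for each $\gamma<\Gamma$, the $\gr^\gamma V_n$ exhaust
$G^\gamma$;
\item[(ii)] for each odd $\gamma<\Gamma$, each $n$ and each $P\in\U$, the
map $\Ext^1(P,V_n^{\gamma+1})\to\Ext^1(P,V_m^\gamma)$ is zero for
$m\gg n$.
\end{enumerate}
By Lemma \ref{coh} it is enough to get (ii) for the bundles $P_j$. The
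ordinal $\Gamma$ is countable, each $G^\gamma$ has an exhausting chain,
and the spaces $\Ext^1(P_j,V_n^{\gamma+1})$ are finite dimensional. So
each stage creates only countably many requirements. Each requirement can
be met at any later stage, by (E1) or by Lemma \ref{kill}, and it then
stays met. A diagonal enumeration gives the chain. We claim that also
\begin{enumerate}
\item[(iii)] for each odd $\gamma$ and each $n$, the map
$H^1V_n^\gamma\to H^1V_m^\gamma$ is zero for $m\gg n$.
\end{enumerate}
This is trivial for $\gamma=\Gamma$. Otherwise $G^\gamma$ is a sheaf, so
$\varinjlim H^1\gr^\gamma V_n=0$ by (i). For $N\in\Hh$ the natural map
$\Ext^1(P,N)\to\Hom(P,H^1N)$ is onto. Taking for $P$ a bundle that maps
onto $H^1V_n^{\gamma+1}$, we see from (ii) that
$H^1V_n^{\gamma+1}\to H^1V_m^\gamma$ is zero for $m\gg n$. The long exact
sequence now gives $\varinjlim H^1V_n^\gamma=0$. This implies (iii),
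because these sheaves are coherent.

Since $G^0=0$ we have $V_n=V_n^1$. So (iii) shows that
$V_n\subseteq H^0V_m$ for $m\gg n$. The $H^0V_n$, with the induced
filtrations and maps, therefore form a chain of approximations cofinal
with the given one. Replacing $V_n$ by $H^0V_n$ preserves (i)--(iii), so
we may assume that all $V_n$ are bundles.

Let $E=\varinjlim V_n$ and $Q^\gamma=\varinjlim V_n/V_n^\gamma$, the
limits being taken as sheaves. The transition maps are monomorphisms in
$\Hh$ between coherent bundles, so $E$ and $Q^\gamma$ lie in $\Pw$. The
map $E\to Q^\gamma$ has torsion sheaf cokernel, so it is epic. Its kernel
$F^\gamma$ is a closed subobject with $F^\gamma\cap V_n=V_n^\gamma$. The
$F^\gamma$ descend from $F^0=E$ to $F^\Gamma=0$. By Lemma \ref{closed} we
have $F^\lambda=\bigcap_{\gamma<\lambda}F^\gamma$ at limits.

The object $F^\gamma/F^{\gamma+1}$ is closed in $Q^{\gamma+1}$, and it is
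exhausted by the $V_n^\gamma/V_n^{\gamma+1}$. By (i) and Lemma \ref{exh}
it has the same cohomology as $G^\gamma$, so it is isomorphic to
$G^\gamma$. By (iii) each $F^{2\alpha+1}$ is a sheaf. Since
$F^{2\alpha}/F^{2\alpha+1}\cong T_\alpha[-1]$, we get
$F^{2\alpha+1}=H^0F^{2\alpha}$. By (ii) and Lemmas \ref{exh} and
\ref{dense}, every map from $F^{2\alpha+1}$ to a coherent bundle vanishes
on $F^{2\alpha+2}$. As $F^{2\alpha+1}/F^{2\alpha+2}\cong B_\alpha$ is
separable, $F^{2\alpha+2}$ is exactly the intersection of the kernels of
these maps. Hence $(F^\gamma)$ is the Ulm filtration of $E$. So $E$ is
reduced and has the given Ulm sequence.
\end{proof}

\section{The classification of vector bundles of countable
rank}\label{main}

We now put the previous results together, first on an arbitrary curve and
then on the projective line.

\begin{thm}\label{curve}
Let $X$ be a smooth connected projective curve over a field. Every vector
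bundle of countable rank on $X$ is isomorphic to $E$ or to $E\oplus L$,
where $E$ is reduced and $L$ is the bundle of Proposition \ref{lukas}.
The two cases exclude each other, and $E$ is unique up to isomorphism.

Taking Ulm sequences gives a bijection between the isomorphism classes
of reduced bundles and the sequences
$((B_\alpha)_{\alpha<\sigma},(T_\alpha)_{0<\alpha\leq\sigma})$, with
$\sigma$ a countable ordinal, in which
\begin{enumerate}
\item each $T_\alpha$ is a countably generated torsion sheaf;
\item each $B_\alpha$ is a nonzero separable bundle of countable rank;
\item $B_\alpha$ contains line bundles of arbitrarily large degree,
except possibly when $\alpha+1=\sigma$ and $T_\sigma=0$.
\end{enumerate}
\end{thm}
\begin{proof}
The first part follows from Propositions \ref{split} and \ref{lukas}. The
second follows from Theorems \ref{ulm} and \ref{zippin}, Proposition
\ref{nec} and Remark \ref{auto}.
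\end{proof}

A torsion sheaf is the direct sum of its stalks at closed points. Let $M$
be a countably generated torsion module over a discrete valuation ring
with uniformizer $z$. For a countable ordinal $\nu$, let $u_\nu(M)$ be
the dimension of $\operatorname{soc}(z^\nu M)/\operatorname{soc}(z^{\nu+1}M)$
over the residue field. Let $u_\infty(M)$ be the dimension of the socle
of the divisible part of $M$. Ulm's theorem, in the form given in
\cite{KM}, says that these cardinals determine $M$.

Now let $E$ be a vector bundle of countable rank on $\PP$. By Proposition
\ref{prufer} we can define countable cardinals $a_E(\alpha,n)$ and
$u_E(\alpha,x,\nu)$ by
$$B_\alpha\cong\bigoplus_{n\in\Z}\Oo(n)^{(a_E(\alpha,n))},\qquad
u_E(\alpha,x,\nu)=u_\nu\big((T_\alpha)_x\big).$$
Here $\alpha$ runs over all countable ordinals and $x$ over the closed
points. Let $r_E\in\{0,\aleph_0\}$ be the rank of $E_\sigma$. Theorem
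\ref{curve} then takes the following form.

\begin{thm}\label{line}
Two vector bundles $E$ and $E'$ of countable rank on $\PP$ are isomorphic
if and only if
$$a_E=a_{E'},\qquad u_E=u_{E'},\qquad r_E=r_{E'}.$$
One can prescribe the value $r_E\in\{0,\aleph_0\}$, the countable length
$\sigma$, the countably generated torsion sheaves $T_\alpha$ for
$0<\alpha\leq\sigma$, and the nonzero functions
$a_E(\alpha,-):\Z\to\{0,1,\ldots,\aleph_0\}$ for $\alpha<\sigma$. The
only restriction is that $a_E(\alpha,n)\neq0$ for arbitrarily large $n$,
unless $\alpha+1=\sigma$ and $T_\sigma=0$.
\end{thm}

We get a splitting criterion and a positive answer to Kaplansky's first
two test problems.

\begin{cor}
Let $E$ and $E'$ be vector bundles of countable rank on $\PP$.
\begin{enumerate}
\item $E$ is a direct sum of line bundles if and only if, at every closed
point $x$, the maps from $E$ to line bundles separate the vectors of the
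fibre $E\otimes k(x)$.
\item If each of $E$ and $E'$ is isomorphic to a direct summand of the
other, then $E\cong E'$.
\item If $E\oplus E\cong E'\oplus E'$, then $E\cong E'$.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition \ref{prufer}, $E$ splits if and only if $N_1=0$. A nonzero
closed subobject contains a nonzero coherent one, and hence contains some
$k(x)[-1]$. Since $\Hom(k(x)[-1],E)=\Ext^1(k(x),E)\cong E\otimes k(x)$
naturally in $E$, we get (1). Statements (2) and (3) hold because the
invariants of Theorem \ref{line} are cardinals which add under direct
sums.
\end{proof}

\begin{rem}
The torsion sheaves already appear in very simple examples. Let
$B=\bigoplus_{n\geq0}\Oo(n)$. For a closed point $x$, let $E^{(x)}$ be
the sheaf kernel of a map $B\to k(x)$ that is nonzero on each summand.
Then $0\to k(x)[-1]\to E^{(x)}\to B\to0$ is exact in $\Hh$, and every map
from a coherent bundle to $k(x)$ lifts to $B$. By Lemma \ref{dense},
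$E^{(x)}$ is reduced of length one, with $B_0=B$ and $T_1=k(x)$. So the
$E^{(x)}$ are pairwise non-isomorphic and none of them splits, although
all are subsheaves of a direct sum of line bundles.
\end{rem}

Over a ring, Kaplansky's theorem reduces the study of projective modules
to the countably generated case. There is no such reduction on $\PP$, as
anticipated in \cite[Remark 4.5]{EEG}, and we do not classify bundles of
uncountable rank. The following proof adapts the standard construction of
almost free abelian groups (see \cite{EM}).

\begin{prop}
There is a vector bundle of rank $\aleph_1$ on $\PP$ that is not a direct
sum of bundles of countable rank.
\end{prop}
\begin{proof}
Let $B=\bigoplus_{n\in\Z}\Oo(n)^{(\aleph_0)}$, and let $(V_i)$ be a chain
of bundles exhausting $L$. We construct a continuous chain of sheaves
$(M_\nu)_{\nu<\omega_1}$ with $M_0=0$. We require that, whenever
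$\mu<\nu$ and $\mu$ is not a limit, $M_\mu$ has a complement isomorphic
to $B$ in $M_\nu$. If $\nu$ is not a limit we put
$M_{\nu+1}=M_\nu\oplus B$.

If $\nu$ is a limit, choose non-limit ordinals $0=\nu_0<\nu_1<\cdots$
with supremum $\nu$. Write $M_{\nu_{i+1}}=M_{\nu_i}\oplus V_i\oplus C_i$
with $C_i\cong B$. Then $M_\nu=\bigoplus_i(V_i\oplus C_i)$ satisfies the
requirement. Consider the telescope sequence
$$0\to\bigoplus_iV_i\xrightarrow{\ d\ }\bigoplus_iV_i\to L\to0 .$$
For each $j$, the subsheaf $d(\bigoplus_{i<j}V_i)$ has the complement
$\bigoplus_{i\geq j}V_i$. Let $M_{\nu+1}=\bigoplus_i(V_i\oplus C_i)$, and
embed $M_\nu$ in it by $d$ on $\bigoplus V_i$ and the identity on
$\bigoplus C_i$. The requirement is preserved, and
$M_{\nu+1}/M_\nu\cong L$.

The union $M$ is a transfinite extension of vector bundles, so it is a
vector bundle, and it has rank $\aleph_1$. Suppose that it is a direct
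sum of bundles of countable rank. By alternately enlarging an ordinal and
a countable set of summands, we find a limit $\nu$ such that $M_\nu$ is a
direct summand of $M$. Then $L$ is a direct summand of
$M_{\nu+1}\cong B$. This is impossible because $\Hom(L,B)=0$.
\end{proof}

\section{Preprojective modules over tame hereditary
algebras}\label{appl}

We end by transferring the classification to modules. Let $\Lambda$ be a
connected, finite dimensional, tame hereditary $k$-algebra. Let
$\mathcal L$ be the class of $\Lambda$-modules with no nonzero map to a
finite dimensional preprojective module. An arbitrary module is
\emph{preprojective} if it receives no nonzero map from $\mathcal L$ (see
\cite{Ri} and \cite[Section 1]{AHT}). A \emph{torsion regular} module is
a directed union of finite dimensional regular modules.

We recall the following from \cite{LP} and \cite{AK}. There are a
weighted noncommutative regular projective curve $\mathbb X$ and a
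triangle equivalence
$$D^b(\Qco(\mathbb X))\simeq D^b(\operatorname{Mod}\Lambda),$$
which we treat as an identification. The category $\Qco(\mathbb X)$
satisfies (C1)--(C3), where $\tau$ is the derived Auslander--Reiten
translation. Its torsion sheaves are the torsion regular modules. Its
indecomposable coherent bundles are the objects $\tau^{-n}Q$, with
$n\in\Z$ and $Q$ an indecomposable projective module. For $n\geq0$ these
are the indecomposable preprojective modules, and for $n<0$ they are the
indecomposable preinjective modules shifted by $[-1]$. For the Kronecker
algebra, $\mathbb X=\PP$.

\begin{thm}\label{tame}
The countably generated preprojective $\Lambda$-modules are classified up
to isomorphism by their Ulm sequences. The sequences that occur are
exactly those satisfying {\rm (A1)--(A3)}, with $P_n=\tau^{-n}\Lambda$
and $\sigma$ countable, in which
\begin{enumerate}
\item each $T_\alpha$ is a countably generated torsion regular module;
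\item each $B_\alpha$ is a nonzero countable direct sum of objects
$\tau^{-n}Q$ with $n\in\Z$;
\item only exponents $n\geq0$ appear in $B_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Let us check (C4), (C5) and (D). If $V\in\U$, then $\tau^nV[1]$ is a
module for $n\gg0$. So $\Hom(P_n,V)=\Hom(\Lambda,\tau^nV)=0$. Applying
this to $\tau V$ and using (C3) gives $\Ext^1(V,P_n)=0$. The finite
dimensional injective modules are the summands of powers of
$\tau\Lambda[1]$. So an injective resolution of $\tau^{n+1}V[1]$ yields
an exact sequence of bundles $0\to V\to V'\to V''\to0$, where $V'$ and
$V''$ are summands of powers of $P_n$. This proves (C4). Property (D)
follows, since $\Ext^1(V',\tau^{-n}Q)=0$ for $n\gg0$ and
$\Hom(V,\tau^{-n}Q)=\Hom(\tau^nV,Q)=0$ for $n\ll0$, for any $V,V'\in\U$.
Property (C5) expresses the standard facts that each tube has finite rank
and that each nonzero finite dimensional preprojective module has a
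nonzero map to each tube.

So Theorems \ref{ulm} and \ref{zippin} and Propositions \ref{nec} and
\ref{prufer} apply. They classify the reduced members of $\Pw$ by the
admissible sequences satisfying (1) and (2). Such a sheaf $E$ is a module
if and only if $\Ext^1(\Lambda,E)=0$. We have
$\Hom(E,\tau\Lambda)=\Hom(B_0,\tau\Lambda)$, so by (C3) this is
equivalent to $\Ext^1(\Lambda,B_0)=0$, which is (3). It remains to see
that these modules $E$ are exactly the countably generated preprojective
ones.

Since $\Qco(\mathbb X)$ is hereditary, every module has the form
$F\oplus F'[1]$ with $F$ and $F'$ sheaves. The summand $F'[1]$ has no
nonzero map to a sheaf. So by (C4) the module lies in $\mathcal L$ if and
only if $F\in\Uo$. It follows that a reduced $E=\bigcup V_n$ which is a
module is preprojective. It is countably generated because its underlying
space is $\Hom(\Lambda,E)=\varinjlim\Hom(\Lambda,V_n)$.

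Conversely, let $M$ be a countably generated preprojective module. Its
summand $F'[1]$ lies in $\mathcal L$, so it vanishes and $M$ is a sheaf.
A projective resolution $0\to Q'\to\Lambda^{(\aleph_0)}\to M\to0$ is then
an exact sequence of sheaves, so $M$ is a countably generated sheaf. In
the decomposition of Proposition \ref{split}, the summand in $\Uo$ is a
module in $\mathcal L$, so it is zero. Hence $M$ is a reduced member of
$\Pw$.
\end{proof}

\begin{rem}
A countably generated Baer module is the union of a chain
$M_0\subseteq M_1\subseteq\cdots$ of finite dimensional preprojective
modules with preprojective quotients (see \cite{Ok} and the proof of
\cite[Theorem 2]{AHT}). So it lies in $\Pw$. By Proposition \ref{split}
it is the direct sum of a preprojective module and a Baer module in
$\mathcal L$. The Baer modules in $\mathcal L$ are the summands of direct
sums of copies of the Lukas tilting module \cite[Section 3]{AHT}. Hence
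Theorem \ref{tame} also classifies the countably generated Baer modules
up to such summands. Over the Kronecker algebra, Theorem \ref{line}
classifies them up to isomorphism.
\end{rem}

\end{document}
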